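\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\Large When Do Simple Tests Suffice for Unanimous Consent?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A principal designs a test of a project, privately sees the result, and uses cheap talk to seek the consent of a privately informed agent. Li and Xu (2024) show that a binary test is optimal when the agent's types are ranked. We allow arbitrary type spaces. Binary tests are optimal for every principal and every type distribution if and only if the types are \textit{laminar}: the sets of beliefs at which they reject are pairwise nested or disjoint. When the types form $w$ laminar camps, we identify the exact worst-case share of the optimal payoff that $k$ proposal signals secure. It is zero for $k<w$, equals $1/w$ for $k=w$, and in general is the value of a simplex covering problem. Limiting the loss to a fraction $\epsilon\le 1/2$ takes $w\epsilon^{1-w}$ signals, up to a factor $O(\log w)$. If the principal does not favor the project ex ante, the exact guarantee of binary tests is $(1+o(1))/(w\ln w)$.
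\end{abstract}

\section{Introduction}

When a project needs everyone's approval, one party often investigates it and reports to the others. She can commit to the study she runs, but not to describing its outcome honestly. \citet[Theorem 1]{LX} show that this lack of commitment leads to a simple design: a pass-or-fail test is optimal, however many types the other party may have. Their theorem assumes that the types are ranked, with higher types gaining more from the project in every state.

In many applications no such ranking exists. A CEO may not know whether the board cares mainly about growth or about risk. A party leader may not know whether her coalition partner fears that a reform goes too far or not far enough. Different reports then appeal to different types, and several reports can be credible because they are equally likely to win consent.

When does a pass-or-fail test remain optimal, and how rich must a test be when it does not? We answer both questions in the model of \citet{LX}, with the ranking assumption removed.

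Section~\ref{sec:laminar} answers the first question. Each type of the agent has a set of beliefs at which he rejects the project. We call the types \textit{laminar} if any two of these sets are nested or disjoint. Theorem~\ref{thm:laminar} shows that laminarity is necessary and sufficient for binary tests to be optimal for every principal and every type distribution. The condition is strictly weaker than ranking, and it even allows types with opposite preferences over the states.

Section~\ref{sec:rich} answers the second question. Suppose that the types can be divided into $w$ laminar \textit{camps}. Theorem~\ref{thm:cover} gives, for every $w$ and $k$, the exact worst-case share of the optimal payoff that the principal secures with $k$ proposal signals. The theorem of Li and Xu belongs to the case $w=k=1$, where this share is one. Theorem~\ref{thm:count} evaluates the share. Any positive guarantee takes $w$ proposal signals, and any fixed positive guarantee takes exponentially many in $w$.

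Section~\ref{sec:binary} returns to binary tests. They have no positive guarantee with two or more camps, but they regain one if the principal does not favor the project ex ante. Theorem~\ref{thm:binary} determines it: it is $1/4$ with two camps and $(1+o(1))/(w\ln w)$ with $w$ camps.

Section~\ref{sec:disc} contains two further results. With $n$ types, the sharp bound on the number of proposal signals needed for optimality is $\binom{n}{\lfloor n/2\rfloor}$. Also, the independence of type and state, which we retain, cannot be relaxed even slightly.

\subsection{Related Literature}

First, this paper belongs to the literature on overt information acquisition followed by cheap talk \citep{LS,LX}. The closest subsequent work is \citet{DLX}, who study voting by agents with publicly known preferences. With linear payoffs, they show that two public proposal signals suffice, and that the second can help when two voters are ``conflicting allies'' of the principal. Our crossing types play a similar role. We consider one agent with arbitrary private preferences, and no fixed number of signals suffices.

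Second, we build on cheap talk with state-independent motives. \citet{CH10,CH14} relate the gains from talk to quasiconvexity of the sender's payoff, and show that private multidimensional tastes can create such gains. \citet{LR} characterize the sender's value by a quasiconcave envelope, and our Lemma~\ref{lem:secure} adapts their securability argument. Our principal has a state-dependent payoff and a veto, and our condition is stated on the agent's primitives. The cost of using few signals has been studied under full commitment by \citet{DKQ}, \citet{AT}, and \citet{GHHS}.

Third, the geometric quantity in Theorem~\ref{thm:cover} is known as the covering functional of the simplex \citep{Zong}. Estimates for it appear in \citet{XLZ} and \citet{CHW}. We prove the estimates that we need, which are uniform in all parameters, and credit the underlying techniques in Appendix~\ref{pf:count}.

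\section{Model}

A project is launched if a principal (``she'') proposes it and an agent (``he'') accepts. The state $\theta\in\Theta=[-1,1]$ has an atomless distribution $G$. The agent privately knows his type $\lambda$, which is independent of $\theta$ and has distribution $F$ on an arbitrary standard Borel space $\Lambda$.

A launch pays $u(\theta)$ to the principal and $v_\lambda(\theta)=v(\theta,\lambda)$ to the agent. Otherwise both get zero. The functions $u$ and $v$ are bounded and measurable, and $u$ and each $v_\lambda$ take both signs with positive probability. We impose no order on $\Lambda$.

A \textit{test} is a measurable map from states to distributions on a standard Borel signal space. The timing is as follows.
\begin{itemize}
\item \textbf{(Learning)} The principal publicly chooses a test and privately sees its signal $s$.
\item \textbf{(Proposal)} She either forgoes the project, written $m=\varnothing$, or proposes it with a cheap-talk message $m$.
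\item \textbf{(Response)} After a proposal, the agent accepts or rejects.
\end{itemize}

\subsection{Strategies and Solution Concept}

Both players may randomize. Let $\psi_m$ be the conditional distribution of $\theta$ given $m$. In an \textit{equilibrium}, almost surely, the principal's choice is optimal given her signal, and every type responds optimally to $\psi_m$. As in \citet{LX}, off-path proposals are met with pessimistic beliefs and rejected.

Let $\U$ be the supremum of the principal's payoff over all tests and equilibria. Let $\U_k$ be the supremum when the test has at most $k$ \textit{proposal signals}, which she reports truthfully with a proposal, and at most one \textit{null signal}, after which she forgoes. Thus $\U_1\le\U_2\le\dots\le\U$. A test with $k=1$ is \textit{binary}. It is \textit{deterministic} if its signal is a function of the state.\footnote{Li and Xu allow the agent to randomize, but in their analysis he accepts when indifferent. Our Theorems~\ref{thm:laminar} and \ref{thm:binary} hold with or without this convention. Our guarantees for $k\ge2$ may require an indifferent type to randomize.}

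We write $\psi(f)=\int f\dd\psi$. The mass of types willing to accept at belief $\psi$ is
\[
Q(\psi)=F\{\lambda:\psi(v_\lambda)\ge0\}.
\]

\section{Laminar Types Make Simplicity}\label{sec:laminar}

Let $\Psi$ be the set of beliefs with a bounded density with respect to $G$. These are the beliefs that a test can induce with positive probability. The \textit{rejection set} of type $\lambda$ is $R_\lambda=\{\psi\in\Psi:\psi(v_\lambda)<0\}$.

\begin{definition}
Two types \textbf{cross} if their rejection sets intersect and neither contains the other. A set of types is \textbf{laminar} if no two of its members cross.
\end{definition}

\begin{theorem}[Exact scope of binary tests]\label{thm:laminar}
Fix $G$, $\Lambda$, and $v$. The following are equivalent.\\
(a) $\Lambda$ is laminar.\\
(b) Any two types can be labeled $\lambda,\lambda'$ so that $v_\lambda\ge c\,v_{\lambda'}$ holds $G$-almost everywhere for some $c\in\R$.\\
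(c) For every $u$ and $F$, a deterministic binary test attains $\U$.\\
(d) $\U_1=\U_2$ for every $u$ and every $F$ that is uniform on two types.
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:laminar}.
\end{proof}

Ranked types satisfy (b) with $c=1$, which recovers the optimality and existence results of \citet[Theorems 1 and 2]{LX}. In general, $c$ may depend on the pair and may be negative. For example, the types $v_\lambda=\lambda_0+\lambda_1\phi(\theta)$ with $\lambda_0\ge0$ are laminar, for any function $\phi$ and for slopes $\lambda_1$ of both signs. So the principal need not know in which direction the agent's preference runs.

The intuition is as follows. Credible reports must be accepted with the same probability. If they are pooled, laminarity forces the types who reject the pooled report to have nested rejection sets. Essentially all of them therefore rejected some common report before, and pooling loses no acceptance. Conversely, if two types cross, we construct a principal who dislikes every proposal that both would accept. She gains by dividing her favorable states between them.

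\subsection{An Example Where a Third Signal Is Helpful}

Let $\theta$ be uniform and $u(\theta)=\theta$. Two equally likely types have payoffs $\theta-\frac34$ and $\frac14-\theta$. They cross: both reject when the posterior mean lies in $(\frac14,\frac34)$, and each is alone in accepting on one side of this interval. The test with proposal signals $[0,\frac12)$ and $[\frac12,1]$ wins one type after each report, and yields $\frac18$.

A binary test wins at most one type, and its proposal mean $x$ must lie outside $(\frac14,\frac34)$. A signal with mean $x\ge0$ has probability at most $1-x$. Hence a binary test yields at most $\frac12x(1-x)\le\frac3{32}$.

\section{Value of Richer Tests}\label{sec:rich}

We now measure departures from laminarity.

\begin{definition}
An environment $(G,\Lambda,F,u,v)$ has \textbf{$w$ camps} if $\Lambda$ can be partitioned into at most $w$ measurable laminar sets.
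\end{definition}

For instance, the agent may care about one of $w$ criteria and have a private threshold for it. Each camp can contain a continuum of types.

For $z\in\R_+^w$ let $|z|=\sum_jz_j$, and let $\Delta_w=\{x\in\R^w_+:|x|=1\}$. Vector inequalities are coordinatewise. A \textit{$\tau$-cover} is a collection of vectors $z^1,\dots,z^k\in\R_+^w$ with $|z^i|=\tau$ such that every $x\in\Delta_w$ satisfies $x\ge z^i$ for some $i$. Define
\[
g(w,k)=\max\{\tau\in[0,1]:\text{there is a $\tau$-cover with $k$ vectors}\}.
\]
The maximum exists by compactness. Geometrically, $1-g(w,k)$ is the smallest scale at which $k$ shrunken copies of a simplex cover it.

\begin{theorem}[Exact guarantee]\label{thm:cover}
Let $w,k\ge1$.\\
(a) Every environment with $w$ camps satisfies $\U_k\ge g(w,k)\,\U$.\\
(b) No larger constant has this property, even if within each camp the type is a scalar in which $v$ strictly increases.
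\end{theorem}
\begin{proof}
See Appendix~\ref{pf:cover}.
\end{proof}

The simplex arises from limited commitment. Since all reports have the same acceptance probability, each is described by the shares $x\in\Delta_w$ that the camps contribute to it. Pooling several reports preserves, in each camp, at least the smallest of their contributions. In the worst case it preserves no more. Moreover, the principal cannot simply discard reports that are costly to pool, because she would then want to propose after the null signal. She must cover the whole simplex.

Let $N(w,\epsilon)$ be the least $k$ such that $\U_k\ge(1-\epsilon)\U$ in every environment with $w$ camps.

\begin{theorem}[Number of signals]\label{thm:count}
Let $w\ge2$, $\epsilon\in(0,1)$, and $H=\sum_{i=0}^{w-1}\epsilon^{-i}$.\\
(a) $g(w,k)=0$ for $k<w$, and $g(w,w)=1/w$. Also, $g(2,k)=1-1/k$ for all $k$.\\
(b) $H/e\le N(w,\epsilon)\le e\,w\,(1+\ln(w+1))\,H$.\\
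(c) If $\epsilon\le1/2$, then $N(w,\epsilon)\ge wH/49$.
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:count}.
\end{proof}

For $\epsilon\le1/2$ we have $\epsilon^{1-w}\le H\le2\epsilon^{1-w}$, so $N(w,\epsilon)$ equals $w\epsilon^{1-w}$ up to a factor $O(\log w)$. The contrast between one and two camps is sharp. With one camp, a single proposal signal is optimal. With two, no fixed number is always optimal.

\section{Value of Binary Tests}\label{sec:binary}

The zero guarantee in Theorem~\ref{thm:count}(a) comes from the principal's temptation after the null signal. This temptation disappears if she is \textit{ex-ante pessimistic}, meaning that $\Ex[u]\le0$. She can then keep some of her reports and discard the rest. Define
\[
b(w)=\inf_{\mu}\ \sup_{z\in\R^w_+}\ |z|\cdot\mu\{x:x\ge z\},
\]
where $\mu$ ranges over probability measures on $\Delta_w$.

\begin{theorem}[Pessimistic principal]\label{thm:binary}
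(a) The largest constant $c$ such that $\U_1\ge c\,\U$ in every environment with $w$ camps and $\Ex[u]\le0$ is $b(w)$.\\
(b) $b(1)=1$, $b(2)=1/4$, and $b(w)=(1+o(1))/(w\ln w)$ as $w\to\infty$. For every $w$,
\[
1/b(w)\le\min\bigl\{w^2,\ w\,[1+\ln w+\ln(1+2\ln w)]\bigr\}.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:binary}.
\end{proof}

The principal reaches the asymptotic bound by addressing a single camp, which costs the factor $w$. She then faces a monopolist's trade-off: a more demanding test wins more of that camp but passes less often. This costs the factor $\ln w$.

\section{Discussions}\label{sec:disc}

\subsection{Finitely Many Types}

With $n$ types, there are $2^n$ possible recommendations. Limited commitment reduces this number even when the types are unrelated, but only by a factor of order $\sqrt n$.

\begin{proposition}\label{prop:sperner}
Let $n\ge2$ and $k=\binom{n}{\lfloor n/2\rfloor}$. Every environment with $n$ types satisfies $\U_k=\U$, and some satisfy $\U_{k-1}<\U$.
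\end{proposition}
\begin{proof}
See Appendix~\ref{pf:sperner}.
\end{proof}

\subsection{Correlated Types}

Arbitrarily weak correlation between type and state can make binary tests suboptimal, even for ranked types. Fix $\delta\in(0,\frac12)$ and divide $\Theta$ into three equally likely cells. Across the cells, the payoffs of the principal, a high type, and a low type are
\[
u=(4,1,-1),\qquad v_h=(1,2,-1),\qquad v_l=(\delta/2,-1,-2).
\]
The conditional probability of the high type is $(\frac12,\frac12,\frac12-\delta)$.

Let the principal learn whether the state is in the first cell, and propose in both cases. Both types accept the report ``yes,'' and only the high type accepts ``no.'' Truthful reporting is optimal: a lie halves her payoff after ``yes,'' and lowers it from $\delta/2$ to zero after ``no.'' She earns $(4+\delta)/3$.

Now consider a test with one proposal signal. If the low type rejects, she earns at most $5/6$. If he is willing to accept, at most a fraction $\delta/2$ of the second cell can pass the test. She then earns at most $(4+\delta/2)/3$.

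\section{Concluding Remarks}

Limited commitment equalizes the acceptance probabilities of the principal's reports. This makes pass-or-fail tests universally optimal exactly when the agent's types are laminar. Otherwise, the worst-case cost of a simple test is governed by the number of camps.

Two quantitative questions remain. Although $g(w,k)$ and $b(w)$ are the exact guarantees, we have closed forms only in the cases listed above. In addition, our explicit bounds on $N(w,\epsilon)$ differ by a factor of order $\log w$ for $\epsilon\le1/2$, and of order $w\log w$ for larger $\epsilon$.

\appendix
\section{Proofs}

\subsection{Preliminary Lemmas}

In this subsection we fix a test and an equilibrium. A \textit{message event} is an event determined by $m$. For such an event $B$ with $\Pr[B]>0$, let $\psi_B\in\Psi$ be the distribution of $\theta$ given $B$. It is the average of $\psi_m$ over $B$.

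\begin{lemma}[Equal acceptance]\label{lem:equal}
If the principal's payoff is positive, there are $q>0$ and a message event $E$, on which she proposes, such that:\\
(i) her payoff is $q\,\Ex[u\one_E]$;\\
(ii) almost surely on $E$, $Q(\psi_m)\ge q$ and $\psi_m(u)\ge0$;\\
(iii) $\Ex[u\one_{E^c}]\le0$.
\end{lemma}
\begin{proof}
Let $a(m)$ be the acceptance probability of $m$, with $a(\varnothing)=0$. Put $q=\sup_ma(m)>0$ and $E=\{a(m)=q\}$, and let $\bar u=\Ex[u\mid s]$. By independence, choosing $m$ pays $\bar u\,a(m)$. So, almost surely, $a(m)=q$ when $\bar u>0$, and $a(m)=0$ when $\bar u<0$. Thus $\bar u\ge0$ on $E$, $\bar u\le0$ off $E$, and the payoff is $q\,\Ex[\bar u\one_E]$.

Given $s$, the message is independent of $\theta$. Hence $\Ex[u\one_B]=\Ex[\bar u\one_B]$ for every message event $B$. Together with $a(m)\le Q(\psi_m)$, this gives all three claims.
\end{proof}

\begin{lemma}[Pooling]\label{lem:pool}
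Let $C\subseteq\Lambda$ be measurable and laminar, and put $Q_C(\psi)=F\{\lambda\in C:\psi(v_\lambda)\ge0\}$. If $Q_C(\psi_m)\ge c$ almost surely on a message event $B$ of positive probability, then $Q_C(\psi_B)\ge c$.
\end{lemma}
\begin{proof}
Let $D=\{\lambda\in C:\psi_B(v_\lambda)<0\}$. We must show that $F(D)\le F(C)-c$, which is clear if $D$ is empty. For $\lambda\in D$, put $B_\lambda=B\cap\{\psi_m(v_\lambda)<0\}$ and $h(\lambda)=\Pr[B_\lambda]>0$.

Take $\lambda,\lambda'\in D$. If both $B_\lambda\setminus B_{\lambda'}$ and $B_{\lambda'}\setminus B_\lambda$ had positive probability, the beliefs given these events would lie in $R_\lambda\setminus R_{\lambda'}$ and $R_{\lambda'}\setminus R_\lambda$. As $\psi_B\in R_\lambda\cap R_{\lambda'}$, the types would cross. Hence $h(\lambda)\ge h(\lambda')$ implies $B_{\lambda'}\subseteq B_\lambda$ up to a null set.

Fix $\lambda'\in D$ and let $D'=\{\lambda\in D:h(\lambda)\ge h(\lambda')\}$. By Fubini's theorem, almost surely on $B_{\lambda'}$, almost every type in $D'$ has $\psi_m(v_\lambda)<0$. Since $\Pr[B_{\lambda'}]>0$, we get $F(D')\le F(C)-c$. If $h$ has a minimizer on $D$, take it as $\lambda'$, so that $D'=D$. Otherwise, let $h(\lambda')$ decrease to $\inf_Dh$ along a sequence, so that $D'$ increases to $D$.
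\end{proof}

The next lemma uses the contraction argument of \citet{LR}.

\begin{lemma}[Restoring credibility]\label{lem:secure}
Let $B_1,\dots,B_k$ be disjoint message events with union $B$. Suppose that $\Ex[u\one_{B^c}]\le0$, and that $\psi_{B_i}(u)\ge0$ and $Q(\psi_{B_i})\ge c$ whenever $\Pr[B_i]>0$. Then $\U_k\ge c\,\Ex[u\one_B]$.
\end{lemma}
\begin{proof}
Discard null events, and assume that some event remains. If $Q(\psi_B)\ge c$, use the binary test that reveals whether $B$ occurs.

Otherwise, put $\psi_i^r=(1-r)\psi_B+r\psi_{B_i}$ for $r\in[0,1]$, and let $Q^\circ(\psi)=F\{\lambda:\psi(v_\lambda)>0\}$. By Fatou's lemma, $Q(\psi_i^r)$ is upper semicontinuous and $Q^\circ(\psi_i^r)$ is lower semicontinuous in $r$. So there is a least $r_i$ with $Q(\psi_i^{r_i})\ge c$. It is positive, and letting $r\uparrow r_i$ gives $Q^\circ(\psi_i^{r_i})\le c$. The indifferent types can therefore randomize so that $\psi_i^{r_i}$ is accepted with probability exactly $c$.

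Let $p_i$ be proportional to $\Pr[B_i]/r_i$, with $\sum_ip_i=\Pr[B]$. Then $\sum_ip_i(\psi_i^{r_i}-\psi_B)$ is proportional to $\sum_i\Pr[B_i](\psi_{B_i}-\psi_B)=0$. Hence $\sum_ip_i\psi_i^{r_i}=\Pr[B]\psi_B\le G$. The densities of the measures $p_i\psi_i^{r_i}$ thus define the proposal signals of a test, whose null signal has the same distribution of states as $B^c$.

All proposal signals are accepted with probability $c$ and have $\psi_i^{r_i}(u)\ge0$, while proposing after the null signal is unprofitable. So truthful reporting is an equilibrium, and it pays $c\,\Ex[u\one_B]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:laminar}}\label{pf:laminar}

Clearly (c) implies (d). We prove the other implications in four steps.

\paragraph{\underline{Step 1.}} We show that (a) and (b) are equivalent. If $v_\lambda\ge cv_{\lambda'}$, then $R_\lambda\subseteq R_{\lambda'}$ when $c\ge0$, and $R_\lambda\cap R_{\lambda'}=\emptyset$ when $c<0$.

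Conversely, suppose that $R_\lambda\subseteq R_{\lambda'}$ or $R_\lambda\cap R_{\lambda'}=\emptyset$. Then the convex set $\{(\psi(v_\lambda),\psi(v_{\lambda'})):\psi\in\Psi\}$ misses one of the two open quadrants with negative first coordinate. Separation gives $(a,b)\ne0$ with $a\ge0$ and $av_\lambda+bv_{\lambda'}\ge0$ almost everywhere. Since $v_{\lambda'}$ takes both signs, $a>0$. Take $c=-b/a$.

\paragraph{\underline{Step 2.}} Under (a), some binary test attains $\U$. Describe a binary test by its proposal probability $\omega:\Theta\to[0,1]$, and call it feasible if $\int u\omega\dd G\ge\max\{0,\Ex[u]\}$. A feasible test has a truthful equilibrium, with acceptance upon indifference, that pays
\[
J(\omega)=\int u\omega\dd G\cdot F\Bigl\{\lambda:\int v_\lambda\omega\dd G\ge0\Bigr\}.
\]
Given any equilibrium with positive payoff, take $q,E$ from Lemma~\ref{lem:equal} and put $\omega(\theta)=\Pr[E\mid\theta]$. This test is feasible, and Lemma~\ref{lem:pool} gives $Q(\psi_E)\ge q$. So $J(\omega)$ is at least the equilibrium payoff.

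The feasible set contains $\one\{u>0\}$ and is compact and metrizable in the weak* topology of $L^\infty(G)$. By Fatou's lemma, $J$ is upper semicontinuous on it. Hence a maximizer $\omega^*$ exists, and $J(\omega^*)=\U$.

\paragraph{\underline{Step 3.}} Under (a), the maximizer can be taken deterministic. If $\U=0$, use $\one\{u>0\}$. Otherwise, let $\Lambda^*$ be the set of types who accept under $\omega^*$. Let $K$ be the set of $\omega$ with $\int u\omega\dd G=\int u\omega^*\dd G$ and $\int v_\lambda\omega\dd G\ge0$ for all $\lambda\in\Lambda^*$. Every member of $K$ is optimal. As $K$ is convex and compact, it has an extreme point $\omega$ by the Krein--Milman theorem.

Suppose that $Z=\{\delta\le\omega\le1-\delta\}$ has positive measure for some $\delta>0$. Since $G$ is atomless, there is a two-dimensional space of bounded functions $h$ that vanish off $Z$ and satisfy $\int uh\dd G=0$. Give it a Euclidean norm whose unit disk $D$ contains only functions bounded by $\delta$. For $h\in D$, the function $\omega+h$ is a nonzero binary test. The sets
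\[
C_\lambda=\Bigl\{h\in D:\int v_\lambda(\omega+h)\dd G<0\Bigr\},\qquad\lambda\in\Lambda^*,
\]
are therefore pairwise nested or disjoint. Each nonempty one has the form $\{h\in D:n_\lambda\cdot h>d_\lambda\}$, with $n_\lambda$ a unit vector and $d_\lambda\ge0$.

We find $h\ne0$ such that neither $h$ nor $-h$ lies in any $C_\lambda$. This gives $\omega\pm h\in K$, contradicting extremality. If the $d_\lambda$ are bounded away from zero, any short $h$ works. Otherwise, take a sequence of sets $C_i$ with $d_i\to0$ and $n_i\to n$. Let $h$ be either vector of length $1/2$ orthogonal to $n$, and suppose that $h\in C_\lambda$. Then $h^\pm=h\pm\eta n\in C_\lambda$ for small $\eta>0$. Also $-h^-\notin C_\lambda$, because $C_\lambda$ is convex and omits $0$. For large $i$, we get
\[
h^+\in C_\lambda\cap C_i,\qquad h^-\in C_\lambda\setminus C_i,\qquad -h^-\in C_i\setminus C_\lambda,
\]
which is impossible. Hence $\omega$ is deterministic, and (a) implies (c).

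\paragraph{\underline{Step 4.}} We show that (d) fails if two types, labeled $1$ and $2$, cross. For $a\in[0,1]$, define the continuous functions
\[
\alpha_i(a)=\sup\{-\psi(av_1+(1-a)v_2):\psi\in\Psi\setminus R_i\}.
\]
A segment from $R_1\cap R_2$ to $R_2\setminus R_1$ contains a belief with $\psi(v_1)=0>\psi(v_2)$. So $\alpha_1(a)>0$ for $a<1$, while $\alpha_1(1)\le0$. Symmetrically, $\alpha_2(a)>0$ for $a>0$, while $\alpha_2(0)\le0$. Thus $\alpha_1(a)=\alpha_2(a)=:\alpha>0$ for some $a\in(0,1)$.

Rescale $v_1$ by $a$ and $v_2$ by $1-a$, which does not affect behavior. Put $u_0=-(v_1+v_2)$, and let $L$ bound $|v_1|$ and $|v_2|$. Every belief in $\Psi$ that some type is willing to accept has $\psi(u_0)\le\alpha\le2L$.

Choose $\beta\in(0,\alpha)$ so close to $\alpha$ that
\begin{equation}\label{eq:beta}
\alpha\Bigl(1-\frac{\beta}{2L}\Bigr)<\beta,
\end{equation}
and choose $\psi_i\in\Psi\setminus R_i$ with $\psi_i(u_0)\ge\beta$. Only type $i$ accepts at $\psi_i$, so $\psi_1(v_1-v_2)>0>\psi_2(v_1-v_2)$. Pick $p_1,p_2>0$ with $\sum_ip_i\psi_i(v_1-v_2)=0$, small enough that $p_1\psi_1+p_2\psi_2\le G/2$.

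The theorem of \citet{DWW} states that a finite randomized partition of an atomless space can be replaced by a deterministic one that preserves, in each cell, the integrals of finitely many given integrable functions. So there are disjoint sets $A_1,A_2$ with $\int_{A_i}f\dd G=p_i\psi_i(f)$ for $f\in\{1,v_1,v_2\}$. With $A=A_1\cup A_2$ and $p=p_1+p_2\le1/2$,
\[
\int_Au_0\dd G\ge p\beta,\qquad\int_Av_1\dd G=\int_Av_2\dd G\le-p\beta/2.
\]

Let $F$ be uniform on the two types, and let $u=u_0-4L\one_{A^c}$, which is negative off $A$. The test with proposal signals $A_1,A_2$ is accepted with probability $1/2$ after either report. Hence $\U_2\ge p\beta/2$.

Consider a binary test $\omega$ with positive payoff. Then $\int u_0\omega\dd G>0$, so exactly one type $i$ is willing to accept. Put $x=\int_A(1-\omega)\dd G$ and $y=\int_{A^c}\omega\dd G$. We have $0\le\int v_i\omega\dd G\le-p\beta/2+L(x+y)$. Therefore
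\[
\int u\omega\dd G\le\alpha(p-x+y)-4Ly\le\alpha(p-x-y)\le p\alpha\Bigl(1-\frac{\beta}{2L}\Bigr).
\]
The payoff is at most half of this bound. By \eqref{eq:beta}, $\U_1<p\beta/2\le\U_2$. \qed

\subsection{Proof of Theorem~\ref{thm:cover}}\label{pf:cover}

\paragraph{\underline{Part (a).}} Let $C_1,\dots,C_w$ be the camps. Take an equilibrium with positive payoff, and $q,E$ from Lemma~\ref{lem:equal}. On $E$, define $\xi\in\Delta_w$ by $\xi_j=Q_{C_j}(\psi_m)/Q(\psi_m)$, so that $Q_{C_j}(\psi_m)\ge q\xi_j$. Apply Lemma~\ref{lem:pool} to each camp and sum. For every message event $B$ of positive probability and every $z\in\R^w_+$, this gives
\begin{equation}\label{eq:pool}
B\subseteq E\cap\{\xi\ge z\}\quad\Longrightarrow\quad Q(\psi_B)\ge q|z|.
\end{equation}
Let $z^1,\dots,z^k$ be a $g(w,k)$-cover, and let $B_i$ be the part of $E$ on which $i$ is the first index with $\xi\ge z^i$. These events partition $E$. By \eqref{eq:pool} and Lemmas~\ref{lem:equal} and \ref{lem:secure}, $\U_k\ge g(w,k)\,q\,\Ex[u\one_E]$. Now take the supremum over equilibria.

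\paragraph{\underline{Part (b).}} Let $\mu$ have full support on $\Delta_w$, and let $\eta\in(0,1)$ and $\delta\in(0,1/w)$. We define an environment $\mathcal E(\mu,\eta,\delta)$ with $G$ uniform. A set of \textit{bad} states has probability $\eta$, and on it $u=-1$ and $X=0\in\R^w$. On the remaining \textit{good} states, $u=1$ and $X$ is a measurable function of $\theta$ with conditional distribution $\mu$. The type $(j,r)$ is uniform on $\{1,\dots,w\}\times(0,1)$, and
\[
v_{(j,r)}(\theta)=\delta r-\one\{X_j(\theta)<1-r\}.
\]
This payoff takes both signs and strictly increases in $r$ within camp $j$.

If a good state is revealed, it is accepted with probability $|X|/w=1/w$. So the fully revealing test has a truthful equilibrium, and
\begin{equation}\label{eq:full}
\U\ge(1-\eta)/w.
\end{equation}
For any belief $\psi$, let $z_j(\psi)$ be the measure of the set of $r$ such that $(j,r)$ is willing to accept. Every $r\in(1-z_j(\psi),1)$ is willing, so $\psi\{X_j<1-r\}\le\delta$. Letting $r$ decrease gives $\psi\{X_j<z_j(\psi)\}\le\delta$, which also holds trivially if $z_j(\psi)=0$. Hence
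\begin{equation}\label{eq:quantile}
Q(\psi)=|z(\psi)|/w,\qquad\psi\{X\ge z(\psi)\}\ge1-w\delta.
\end{equation}

Fix $\mu$, set $\eta=\delta$, and let $\tau\in(0,1)$. Suppose that $\U_k>\tau\U$ along a sequence $\delta\to0$. It suffices to show that $\tau\le g(w,k)$. For each $\delta$, take a test with at most $k$ proposal signals and payoff above $\tau\U$, with $q,E$ as in Lemma~\ref{lem:equal}. Its payoff is at most $q(1-\delta)$, so $q>\tau/w$ by \eqref{eq:full}. Each signal in $E$ therefore has $|z(\psi)|>\tau$. Scale these vectors down to vectors $z^1,\dots,z^k$ of sum $\tau$, repeating some if necessary.

By Lemma~\ref{lem:equal}(iii), the probability of a good state outside $E$ is at most $\delta$. With \eqref{eq:quantile}, this gives
\[
(1-\delta)\,\mu\{x:x\not\ge z^i\text{ for all }i\}\le(w+1)\delta.
\]
Pass to a subsequence along which the $z^i$ converge. Suppose that some $x\in\Delta_w$ dominated none of the limits. Then, for small $\delta$, no point in a fixed neighborhood of $x$ would dominate any $z^i$. This neighborhood has positive $\mu$-measure, contradicting the display. So the limits form a $\tau$-cover. \qed

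\subsection{Proof of Theorem~\ref{thm:count}}\label{pf:count}

By Theorem~\ref{thm:cover}, $N(w,\epsilon)$ is the least size of a $(1-\epsilon)$-cover.

The lower bounds rest on an averaging argument. The same idea, with the same gain of a factor of the dimension as in part (c), is used for coverings of the whole space in \citet{Simplex}, and we claim no priority for it. The upper bound combines the random covering method of \citet{Rogers} with the lattice cover used by \citet{XLZ}. Our sampling distribution was suggested by the treatment of exponential sources in \citet{Verdu}.

\paragraph{\underline{Step 1.}} We prove the lower bounds and part (a). Let $z^1,\dots,z^k$ be a $\tau$-cover with $\tau=1-\epsilon$, and let $\ell_i\ge1$ be the number of positive coordinates of $z^i$. For $x\in\R^w_+$, put
\[
d_i(x)=\one\{x\ge z^i\}\min_{j:z^i_j>0}(x_j-z^i_j).
\]
For each $i$ with $x\ge z^i$, lower a minimizing coordinate $j$ of $x$ until it is just below $z^i_j$. The resulting vector is nonnegative and dominates no $z^i$, so its sum is less than one. Hence
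\begin{equation}\label{eq:alter}
\sum_id_i(x)\ge|x|-1.
\end{equation}

Let $Y$ be uniform on $\Delta_w$, let $y\in(0,1)$, and take $x=Y/y$. Then $x\ge z^i$ with probability $(1-\tau y)^{w-1}$. Given this event, $x-z^i$ is distributed as $(1/y-\tau)Y$. The minimum of $\ell$ coordinates of $Y$ has mean $\int_0^{1/\ell}(1-\ell s)^{w-1}\dd s=1/(w\ell)$. Thus $\Ex[\ell_id_i]=(1-\tau y)^w/(wy)$, and \eqref{eq:alter} gives
\begin{equation}\label{eq:phi}
k\ge\Phi(y):=w(1-y)(1-\tau y)^{-w}.
\end{equation}

Letting $y\to0$ shows that $k\ge w$. If $k=w$, then $(1-\tau y)^w\ge1-y$ for all $y$, which forces $\tau\le1/w$. The coordinate unit vectors divided by $w$ attain this value. For $w=2$, each vector of sum $\tau$ covers an interval forming a fraction $1-\tau$ of $\Delta_2$, and any such interval can be obtained. So $g(2,k)=1-1/k$. This proves (a).

If $\tau\le1/w$, then $H\le w(1-1/w)^{1-w}\le ew\le ek$. If $\tau>1/w$, take $y=(w\tau-1)/(\tau(w-1))\in(0,1)$. Then $1-\tau y=w\epsilon/(w-1)$, and
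\[
\Phi(y)=\frac{(1-1/w)^{w-1}\epsilon^{1-w}}{\tau}\ge\frac He,
\]
since $H=(\epsilon^{1-w}-\epsilon)/\tau$. With \eqref{eq:phi}, this proves the lower bound in (b), which implies (c) for $w\le3$.

Now let $w\ge4$ and $\epsilon\le1/2$, so that the same $y$ satisfies $\tau y\ge1/3$. By the Cauchy--Schwarz inequality, $x\ge z^i$ implies $\ell_i\ge\tau^2/\|x\|_2^2$. So \eqref{eq:alter} gives $\sum_i\ell_id_i\ge(1/y-1)(\tau y)^2/\|Y\|_2^2$. Taking expectations, and using Jensen's inequality with $\Ex\|Y\|_2^2=2/(w+1)$, we obtain
\[
k\ge\frac{w+1}{2}(\tau y)^2\,\Phi(y)\ge\frac{wH}{18e}\ge\frac{wH}{49}.
\]

\paragraph{\underline{Step 2.}} Let $\gamma\in(0,1)$ and $H_\gamma=\sum_{i=0}^{w-1}\gamma^{-i}$. We construct a random vector $Z\ge0$ with $|Z|=1-\gamma$ and
\begin{equation}\label{eq:frac}
\Pr[Z\le x]\ge1/H_\gamma\quad\text{for all }x\in\Delta_w.
\end{equation}
For each set $I$ of $r\ge1$ coordinates, consider the vectors with support $I$ and sum $1-\gamma$. Give this face the density $(r-1)!\,\gamma^{1-r}$ with respect to Lebesgue measure in $r-1$ of its coordinates; for $r=1$, this is a unit point mass. The resulting measure $\nu$ has total mass
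\[
\sum_{r=1}^w\binom wr\Bigl(\frac{1-\gamma}{\gamma}\Bigr)^{r-1}=\frac{\gamma}{1-\gamma}(\gamma^{-w}-1)=H_\gamma.
\]
Let $Z$ have distribution $\nu/H_\gamma$.

Fix $x\in\Delta_w$, and let $W_1,\dots,W_w$ be independent standard exponential variables. Almost surely there is a unique $c>0$ such that $T=(x-W/c)^+$ has sum $1-\gamma$. The vector $T$ has support $I$ and value $z$ when $W_j=c(x_j-z_j)$ for $j\in I$ and $W_j\ge cx_j$ for $j\notin I$. Put $d=\sum_{j\in I}x_j-(1-\gamma)\le\gamma$, which is positive whenever support $I$ can occur. The map $(c,z)\mapsto(W_j)_{j\in I}$ has Jacobian $c^{r-1}d$, and $\sum_{j\notin I}x_j=\gamma-d$. So, where it is nonzero, the density of $T$ on this face is
\[
\int_0^\infty c^{r-1}d\;e^{-cd}\,e^{-c(\gamma-d)}\dd c=\frac{(r-1)!\,d}{\gamma^r}\le(r-1)!\,\gamma^{1-r}.
\]
Thus the distribution of $T$ is at most $\nu$. Since $T\le x$ always, $\nu\{z:z\le x\}\ge1$, which is \eqref{eq:frac}.

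\paragraph{\underline{Step 3.}} We prove the upper bound in (b). Put $\gamma=\epsilon(1-1/w)$, so that $H_\gamma\le eH$. Let $L=\lceil w/\epsilon\rceil\le(w+1)/\epsilon$, $n=(w-1)L$, and $n'=n-w+1$. Let $\Gamma$ be the set of points of $\Delta_w$ whose coordinates are multiples of $1/n'$. With $\kappa=1+\ln(w+1)$, its size is
\[
\binom n{w-1}\le(eL)^{w-1}\le e^{(w-1)\kappa}H.
\]
For $x\in\Delta_w$, the integers $\lfloor nx_j\rfloor$ sum to at least $n'$. As $n'/n=1-1/L$, we have $x\ge(1-1/L)x'$ for some $x'\in\Gamma$.

Draw $\lceil e(w-1)\kappa H\rceil$ independent copies of $Z$. By \eqref{eq:frac}, the expected number of points of $\Gamma$ that dominate none of them is at most $H$. Fix an outcome with at most $H$ such points, and add the vector $(1-\gamma)x'$ for each such point $x'$. We now have at most $e(w-1)\kappa H+1+H\le ew\kappa H$ vectors. Multiplied by $1-1/L$, they form a cover of $\Delta_w$ with sum $(1-1/L)(1-\gamma)\ge1-\epsilon$. \qed

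\subsection{Proof of Theorem~\ref{thm:binary}}\label{pf:binary}

Write $\beta(\mu)=\sup_z|z|\,\mu\{x\ge z\}\le1$.

\paragraph{\underline{Part (a).}} Take $q,E,\xi$ as in the proof of Theorem~\ref{thm:cover}(a). Since $\psi_m(u)\ge0$ on $E$, the formula
\[
\mu(S)=\Ex[u\one_{E\cap\{\xi\in S\}}]\big/\Ex[u\one_E]
\]
defines a probability measure on $\Delta_w$. For $z$ with $\mu\{x\ge z\}>0$, let $B=E\cap\{\xi\ge z\}$. Then $\Ex[u\one_B]>0$, and so $\Ex[u\one_{B^c}]\le\Ex[u]\le0$. By \eqref{eq:pool} and Lemma~\ref{lem:secure}, $\U_1\ge|z|\,\mu\{x\ge z\}\cdot q\,\Ex[u\one_E]$. Hence $\U_1\ge b(w)\,\U$.

For sharpness, use $\mathcal E(\mu,\frac12,\delta)$, in which $\Ex[u]=0$ and $\U\ge1/(2w)$. Consider a binary test with positive payoff, proposal probability $p$, and proposal belief $\psi$. Then $z=z(\psi)\ne0$, and \eqref{eq:quantile} gives $p(1-w\delta)\le\Pr[X\ge z]=\mu\{x\ge z\}/2$. The payoff is at most $p|z|/w$. Therefore $\U_1/\U\le\beta(\mu)/(1-w\delta)$, and we let $\delta\to0$. The full-support requirement does not change the infimum over $\mu$, since mixing in the uniform distribution with weight $\kappa$ raises $\beta$ by at most $\kappa$.

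\paragraph{\underline{Part (b).}} Fix $\mu$ and write $\beta=\beta(\mu)$. Some coordinate is at least $1/w$ with probability at least $1/w$, so $\beta\ge w^{-2}$. This is exact for $w=1$. It is also exact for $w=2$, where the uniform distribution has $\beta=\max_\tau\tau(1-\tau)=1/4$.

Next, $\mu\{x_j\ge s\}\le\min\{1,\beta/s\}$. Integrating over $s\in(0,1]$ and summing over $j$ gives $1/\beta\le w(1+\ln(1/\beta))$. Substituting $1/\beta\le w^2$ on the right gives $1/\beta\le w(1+2\ln w)$. Substituting once more gives the stated bound.

For the matching construction, let $w$ be large.\footnote{The construction uses the equal-revenue distribution familiar from multi-item pricing \citep{HN}. A related logarithmic factor arises in averaging $p$-values \citep{VW}.} Let $Z_1,\dots,Z_w$ be independent with values in $[0,w]$ and $\Pr[Z_j\ge s]=1/\max\{s,2\}$ for $0<s\le w$. Then $\Ex[Z_j]=1+\ln(w/2)\ge\ln w$ and $\Ex[Z_j^2]\le2w$. With $T=w(\ln w-\sqrt{\ln w})$, Chebyshev's inequality gives $\Pr[|Z|<T]\le2/\ln w$.

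A sum of numbers that are all at least $2$ is at most their product. So, for every nonzero $s\in\R^w_+$,
\[
|s|\Pr[Z\ge s]\le\frac{\sum_{j:s_j>0}\max\{s_j,2\}}{\prod_{j:s_j>0}\max\{s_j,2\}}\le1.
\]
Let $\mu$ be the distribution of $Z/|Z|$ given $|Z|\ge T$. On this event, $Z/|Z|\ge z$ implies $Z\ge Tz$. Hence
\[
\beta(\mu)\le\frac1{T(1-2/\ln w)}=\frac{1+o(1)}{w\ln w},
\]
as required. \qed

\subsection{Proof of Proposition~\ref{prop:sperner}}\label{pf:sperner}

Take an equilibrium with positive payoff, and $q,E$ from Lemma~\ref{lem:equal}. Consider the inclusion-minimal sets $A\subseteq\Lambda$ with $F(A)\ge q$. None contains another, and by the theorem of \citet{Sperner}, such a family of subsets of an $n$-element set has at most $k$ members. Assign to each message in $E$ one such set whose members are all willing to accept it, and pool the messages with the same set. By linearity, these types remain willing. Lemma~\ref{lem:secure} gives $\U_k\ge q\,\Ex[u\one_E]$, so $\U_k=\U$.

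For sharpness, let $h=\lfloor n/2\rfloor$, let $F$ be uniform, and choose $\delta>0$ with $(h+1)\delta<(1-\delta)/k$. Bad states have probability $\delta$, and on them $u=-1$ and $A(\theta)=\emptyset$. On the other states, $u=1$ and $A(\theta)$ is uniformly distributed over the $k$ subsets of size $h$. Let $v_i(\theta)=\delta-\one\{i\notin A(\theta)\}$. Full revelation yields $(1-\delta)h/n$.

Suppose that a test with at most $k-1$ proposal signals yields more than $(1-\delta)(h-1)/n$. Then $q>(h-1)/n$, so each signal in $E$ is acceptable to some set of $h$ types. Given this signal, $A(\theta)$ equals that set with probability at least $1-h\delta$. Some set $A_0$ of size $h$ is assigned to no signal. The event $A(\theta)=A_0$ has probability at most $h\delta$ inside $E$ and, by Lemma~\ref{lem:equal}(iii), at most $\delta$ outside $E$. But its probability is $(1-\delta)/k$, a contradiction. \qed

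\end{document}
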